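\documentclass[10pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\one}{\mathbf{1}}

\title{Acoustic shape optimization beyond uniform domains:\\ sharp conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study domains in $\R^n$, $n\ge2$, in which points at inner distance $t$ are joined by a John cigar of length at most $\varphi(t)$. Their boundaries carry absorbing measures that give mass at most $\psi(r)$ to balls of radius $r$. Under a mild normalization we prove that optimal shapes for the Helmholtz absorption problem exist for all data if and only if $\varphi(0)=0$ and $\int_0^1\psi(r)r^{1-n}\,dr<\infty$. The existence theorem becomes false if the linear thickness of the cigars is replaced by any sublinear one. The earlier theory covers uniform domains and $\psi(r)=cr^d$ with $d>n-2$. Our domains may have cracks, perforated screens and inward cusps, and need not be Sobolev extension domains. The main tool is a density theorem for Lipschitz functions.
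\end{abstract}

\section{Introduction}

An existence proof in shape optimization needs a compact class of shapes on which the state of the system varies continuously. For Neumann and Robin conditions, continuity is usually derived from Sobolev extension operators with a common norm bound, following Chenais \cite{Ch}. Hinz, Rozanova-Pierrat and Teplyaev \cite{HRT} carried this scheme from Lipschitz absorbing walls \cite{MNOR} to fractal ones. They consider confined domains $\Omega$ with boundary measures $\mu$, subject to four hypotheses with fixed constants:
\begin{enumerate}
\item[(H1)] any $x,y\in\Omega$ are joined by a cigar in $\Omega$ whose thickness grows linearly away from its tips;
\item[(H2)] this cigar has length at most $|x-y|/\eps$;
\item[(H3)] $\mu(B(x,r))\le cr^d$ with $d>n-2$;
\item[(H4)] $\mu(\overline{B(x,r)})\ge c'r^s$ for $x\in\partial\Omega$, with $s<n$.
\end{enumerate}
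They prove that such classes are compact and contain a shape of least acoustic energy \cite[Theorems 3 and 10]{HRT}. In \cite{HRT2} hypothesis (H4) is moved to an auxiliary measure, and Du, Li and Wang \cite{DLW} obtain $L^1$-compactness of uniform domains without any measure. Applications to elasticity, heat exchange and frequency ranges are given in \cite{HMRRT,CR,MMR}. In all these works the optimization takes place among uniform domains, that is, under (H1) and (H2). This excludes even a single thin absorbing screen standing in the chamber.

Here we determine how far the hypotheses can be relaxed. We drop (H4). In (H2) we allow the length $\varphi(d_\Omega(x,y))$, where $d_\Omega$ is the inner distance, and in (H3) we allow a general bound $\psi(r)$. The measure lives on the inner boundary, so the two faces of a screen may absorb differently. As $\varphi$ ranges from linear to constant functions, the classes range from inner uniform domains to all John domains. The decisive conditions are
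\begin{equation}\label{L}
\varphi(0)=0 \tag{L}
\end{equation}
and
\begin{equation}\label{D}
\int_0^1\psi(r)\,r^{1-n}\,dr<\infty. \tag{D}
\end{equation}
Under \eqref{L}, with no rate of decay for $\varphi$, the class is compact in all four senses considered in \cite{HRT}, Theorem~\ref{T:compact}. Under \eqref{L} and \eqref{D} optimal shapes exist, Theorem~\ref{T:exist}. This contains the existence theorem of \cite{HRT}.

One would like to go on to all John domains and to $d\le n-2$. Theorem~\ref{T:sharp} shows that neither is possible: if \eqref{L} or \eqref{D} fails, then for suitable data the acoustic energy has no minimizer. The same theorem shows that no sublinear thickness can be substituted in (H1).

Our domains have no extension operators in general. We use instead Theorem~\ref{T:dense}, on the density of Lipschitz functions in $W^{1,2}(\Omega)$. The closest result we know is that of Koskela, Rajala and Zhang \cite{KRZ} for Gromov hyperbolic domains, which include the inner uniform ones. For general John domains density fails, see \cite{Na}. Our proof adapts the Whitney cube argument of Jones and Smirnov \cite{JS} from lines to almost every curve. It then uses the density in energy of Lipschitz functions on metric spaces \cite{AGS,EB}. Stability results of a different kind, also without extension operators, are known for planar cracks \cite{CD} and for Robin problems in a free discontinuity setting \cite{BG,BGT}.

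Section~\ref{S:dom} introduces the domains, and Section~\ref{S:meas} the measures and the compactness theorem. Section~\ref{S:trace} treats density and traces, and Section~\ref{S:mosco} Mosco convergence. Section~\ref{S:opt} proves well-posedness and the existence of optimal shapes. Section~\ref{S:sharp} contains the counterexamples.

Throughout, $n\ge2$, $D_0\subset D\subset\R^n$ are bounded domains, and $D_0$ is Lipschitz. We fix a ball $B(x_0,3r_0)\subset D_0$ with $r_0\le1/8$. We write $|E|$ for Lebesgue measure and $M$ for the Hardy--Littlewood maximal operator. Functions on a domain, and their gradients, are continued by zero outside it.

\section{Cigar domains and their stability under Hausdorff convergence}\label{S:dom}

For a domain $\Omega$ put $\delta(x)=\dist(x,\R^n\setminus\Omega)$ and $\Omega^r=\{\delta\ge r\}$. Let $d_\Omega(x,y)$ be the infimum of the lengths of curves in $\Omega$ from $x$ to $y$. We denote the completion of $(\Omega,d_\Omega)$ by $\hO$ and call $\partial\hO=\hO\setminus\Omega$ the \emph{inner boundary}. The identity extends to a $1$-Lipschitz map $\pi:\hO\to\overline\Omega$, which sends $\partial\hO$ into $\partial\Omega$. We set $\delta=0$ on $\partial\hO$.

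\begin{definition}\label{D:cigar}
Let $0<\eps\le1$, and let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. A curve $\gamma:[0,\ell]\to\Omega$, parametrized by arclength, is an \emph{$\eps$-cigar} if
\begin{equation}\label{E:cigar}
\delta(\gamma(t))\ge\eps\min\{t,\ell-t\},\qquad 0<t<\ell.
\end{equation}
A domain $\Omega$ with $D_0\subset\Omega\subset D$ is an \emph{$(\eps,\varphi)$-cigar domain} if any two distinct points $x,y\in\Omega$ are joined by an $\eps$-cigar of length at most $\varphi(d_\Omega(x,y))$.
\end{definition}

\begin{remark}\label{R:examples}
Every $\eps$-cigar has length at most $\diam D/\eps$. Thus large constant $\varphi$ gives the John domains, while linear $\varphi$ gives the inner uniform domains. By the equivalence of the definitions of uniformity \cite[Section 2]{Va}, the $(\eps,\infty)$-domains of \cite{HRT} are $(\eps',t/\eps')$-cigar domains with $\eps'=\eps'(\eps,n)$, and for them $\hO=\overline\Omega$.

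Condition \eqref{L} admits slit discs and planar inward cusps, and it goes beyond inner uniformity. For example, take well separated flat circular screens of radii $r_j\to0$ and pierce each by a central hole of radius $a_j=o(r_j)$. Opposite points on the axis at distance $\sqrt{a_jr_j}$ are joined by a segment, but for large $j$ an $\eps$-cigar between them has to go round the rim.
\end{remark}

\begin{lemma}\label{L:carrot}
Let $\Omega$ be an $(\eps,\varphi)$-cigar domain and $0<r\le r_0$. If $\xi\in\hO$ and $\delta(\xi)<\eps r$, there is a $1$-Lipschitz curve $\gamma_\xi:[0,r]\to\hO$ with $\gamma_\xi(0)=\xi$ and $\delta(\gamma_\xi(t))\ge\eps t$. Every point of $\hO$ is within inner distance $r$ of $\Omega^{\eps r}$. Moreover, $\hO$ is compact and $|\partial\Omega|=0$.
\end{lemma}

\begin{proof}
If $\xi\in\Omega$, then $|\xi-x_0|\ge2r_0$, and we take the initial part of a cigar from $\xi$ to $x_0$. Since $\Omega^{\eps r}$ is compact, $(\Omega,d_\Omega)$ is totally bounded, so $\hO$ is compact. The Arzel\`a--Ascoli theorem now gives $\gamma_\xi$ for $\xi\in\partial\hO$. For $x\in\partial\Omega$ the set $B(x,3r)\cap\Omega$ contains a ball of radius $\eps r$. Hence $\partial\Omega$ has no point of density.
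\end{proof}

We use the convergences of open sets described in \cite[Section 2.2]{HP}. Write $\delta_m,d_m,\pi_m$ for the objects attached to $\Omega_m$. Convergence $\Omega_m\to\Omega$ in the Hausdorff sense amounts to uniform convergence $\delta_m\to\delta$. Convergence of characteristic functions means $|\Omega_m\triangle\Omega|\to0$. Convergence in the sense of compacts means that each compact subset of $\Omega$ eventually lies in $\Omega_m$, and each compact subset of $\R^n\setminus\overline\Omega$ eventually lies outside $\overline\Omega_m$.

\begin{proposition}\label{P:haus}
Every sequence of $(\eps,\varphi)$-cigar domains has a subsequence that converges in these three senses to an $(\eps,\varphi)$-cigar domain $\Omega$, and along which $d_m$ converges pointwise on $\Omega\times\Omega$ to a metric $\rho$. For distinct $x,y\in\Omega$,
\begin{equation}\label{E:rho}
\begin{gathered}
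|x-y|\le\rho(x,y)\le d_\Omega(x,y),\\
\text{$x$ and $y$ are joined by an $\eps$-cigar of length at most $\varphi(\rho(x,y))$.}
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
A subsequence has a Hausdorff limit $\Omega$, an open set between $D_0$ and $D$. Compact subsets of $\Omega$ eventually lie in $\Omega_m$. The $d_m$ are bounded by $\diam D/\eps$ and are Euclidean on balls contained in $\Omega_m$. So a diagonal argument yields $\rho$, and $\rho(x,y)\ge|x-y|$.

Join $x$ and $y$ by $\eps$-cigars in $\Omega_m$ of length at most $\varphi(d_m(x,y))$. A subsequence converges to a $1$-Lipschitz curve on an interval $[0,\ell]$, with $\ell\le\varphi(\rho(x,y))$, that satisfies \eqref{E:cigar}. It lies in $\Omega$, and reparametrizing it by arclength can only decrease $t$ and $\ell-t$. Every curve in $\Omega$ eventually lies in $\Omega_m$, so $\rho\le d_\Omega$. This proves \eqref{E:rho}, and $\Omega$ is an $(\eps,\varphi)$-cigar domain.

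For fixed $r$ and large $m$ we have $\Omega_m^{\eps r}\subset\Omega$. By Lemma~\ref{L:carrot}, $\Omega_m$ then lies in the closed $r$-neighbourhood of $\Omega$. Since $|\partial\Omega|=0$, the other two convergences follow.
\end{proof}

The metric $\rho$ can be much smaller than $d_\Omega$, because holes may close in the limit. However, \eqref{E:rho} gives $\rho\le d_\Omega\le\varphi(\rho)$. Under \eqref{L}, therefore, $\rho$ extends to a metric on $\hO$ that induces its topology.

\section{Measures on the inner boundary and compactness}\label{S:meas}

\begin{definition}
Let $\psi:(0,1]\to(0,\infty)$ be nondecreasing. The class $U(\eps,\varphi,\psi)$ consists of the pairs $(\Omega,\mu)$, where $\Omega$ is an $(\eps,\varphi)$-cigar domain and $\mu$ is a Borel measure on $\partial\hO$ whose image $\pi_*\mu$ satisfies
\begin{equation}\label{E:frost}
\pi_*\mu(B(x,r))\le\psi(r),\qquad x\in\R^n,\quad 0<r\le1.
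\end{equation}
\end{definition}

The total masses are bounded on this class. Suppose $\Omega_m\to\Omega$ in the Hausdorff sense. A \emph{test sequence} with limit $w$ is a sequence $w_m\in\Lip(\hO_m)$, defined along some subsequence of indices, that has bounded Lipschitz constants and converges to $w$ pointwise on $\Omega$. The convergence is then locally uniform, and $w\in\Lip(\hO)$.

\begin{definition}\label{D:conv}
We write $(\Omega_m,\mu_m)\to(\Omega,\mu)$ if $\Omega_m\to\Omega$ in the three senses above and $\int w_m\,d\mu_m\to\int w\,d\mu$ for every test sequence.
\end{definition}

Testing with $\phi\circ\pi_m$, $\phi\in\Lip(\R^n)$, shows that then $(\pi_m)_*\mu_m\to\pi_*\mu$ weakly. The definition also records on which face of a crack the mass sits.

\begin{lemma}\label{L:test}
Along a subsequence as in Proposition~\ref{P:haus} the following hold.
\begin{enumerate}
\item[(i)] The limit $w$ of a test sequence is $\rho$-Lipschitz, and $\limsup\|w_m\|_\infty\le\|w\|_\infty$.
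\item[(ii)] Every $\rho$-Lipschitz function $w$ is the limit of a test sequence, defined for all large $m$, such that $(w_m,\nabla w_m)\to(w,\nabla w)$ in $L^2(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $d_m\to\rho$. If $K$ bounds the Lipschitz constants, Lemma~\ref{L:carrot} gives $\|w_m\|_\infty\le\sup_{\Omega^{\eps r/2}}|w_m|+Kr$ for large $m$. Let $m\to\infty$ and then $r\to0$.

(ii) We may take $w$ real, with $\rho$-Lipschitz constant $K$. Let $(z_i)$ be dense in $\Omega$. Choose $k_m\to\infty$ so slowly that $z_1,\dots,z_{k_m}\in\Omega_m$ and $\max_{i,j\le k_m}|d_m(z_i,z_j)-\rho(z_i,z_j)|\to0$. The functions
\[
v_m=\min_{i\le k_m}\big(w(z_i)+Kd_m(\cdot,z_i)\big)
\]
are $K$-Lipschitz on $\hO_m$ and converge to $w$ at each $z_j$, hence locally uniformly in $\Omega$. Choose $\chi_m\in C_c^\infty(\Omega\cap\Omega_m)$, $0\le\chi_m\le1$, with the sets $\{\chi_m=1\}$ exhausting $\Omega$ so slowly that $\|(w-v_m)\nabla\chi_m\|_\infty\to0$. Then $w_m=\chi_mw+(1-\chi_m)v_m$ is uniformly bounded together with its gradient, and eventually equals $w$ on each compact subset of $\Omega$. Since $d_m$ is the inner distance, the gradient bound is a Lipschitz bound. Since $|\Omega_m\triangle\Omega|\to0$, convergence in $L^2(D)$ follows.
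\end{proof}

\begin{theorem}\label{T:compact}
If \eqref{L} holds, then $U(\eps,\varphi,\psi)$ is sequentially compact.
\end{theorem}

\begin{proof}
Pass to a subsequence as in Proposition~\ref{P:haus}. By \eqref{L} there is a sequence $(w^j)$ of $\rho$-Lipschitz functions dense in $C(\hO)$. Take test sequences $w^j_m\to w^j$, and a diagonal subsequence along which each $\int w_m^j\,d\mu_m$ converges. For any test sequence $w_m\to w$, Lemma~\ref{L:test}(i) gives
\[
\limsup_m\Big|\int(w_m-w_m^j)\,d\mu_m\Big|\le C\|w-w^j\|_\infty .
\]
Thus $\int w_m\,d\mu_m$ has a limit that depends only on $w$. This limit is a linear functional on the $\rho$-Lipschitz functions, bounded in the supremum norm. It is positive, because for $w\ge0$ we may replace $w_m$ by $|w_m|$. It is therefore given by a measure $\mu$ on $\hO$. The Portmanteau theorem gives \eqref{E:frost}. It also gives $\pi_*\mu(\Omega)=0$, so $\mu$ is carried by $\partial\hO$.
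\end{proof}

\section{Lipschitz approximation and trace operators}\label{S:trace}

For $u\in W^{1,2}(\Omega)$ let $Tu(x)$ be the mean of $u$ over $B(x,\delta(x)/2)$. This is the mean of $u(x+\delta(x)y/2)$ over $|y|<1$. Hence $Tu$ is locally Lipschitz, with pointwise Lipschitz constant at most $\frac32T|\nabla u|$. The usual potential estimate on a ball gives, at Lebesgue points,
\begin{equation}\label{E:ball}
|u(x)-Tu(x)|\le C\int_{B(x,\delta(x)/2)}\frac{|\nabla u(y)|}{|x-y|^{n-1}}\,dy\le C\delta(x)\,M|\nabla u|(x).
\end{equation}

\subsection{Density of Lipschitz functions}

We use the following consequence of \cite[Theorem 1.1]{EB}; see also \cite{AGS}.

\medskip\noindent
\textbf{Density in energy.} \emph{Let $X$ be a complete separable metric space with a Radon measure that is positive and finite on balls. Let $v,\Lambda,G\in L^2(X)$ be Borel functions, with $v$ real and $\Lambda,G\ge0$. Suppose that $|v(\sigma(L))-v(\sigma(0))|\le\int_\sigma\Lambda\,ds$ for every rectifiable curve $\sigma:[0,L]\to X$ with $\int_\sigma G\,ds<\infty$. Then there are Lipschitz functions $v_j\to v$ in $L^2(X)$ whose asymptotic Lipschitz constants satisfy $\limsup\|\mathrm{lip}_av_j\|_{L^2}\le\|\Lambda\|_{L^2}$.}

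\medskip\noindent
Here $\mathrm{lip}_av(x)$ is the limit as $r\to0$ of the Lipschitz constant of $v$ on the ball of radius $r$ about $x$.

\begin{theorem}\label{T:dense}
Assume \eqref{L}. Let $\Omega$ be an $(\eps,\varphi)$-cigar domain and $\rho$ a metric on $\Omega$ satisfying \eqref{E:rho}, for instance $\rho=d_\Omega$. Then the $\rho$-Lipschitz functions are dense in $W^{1,2}(\Omega)$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} Let $u\in W^{1,2}(\Omega)$ be real and put $v=Tu$. By \eqref{E:ball} and the maximal theorem, $v\in W^{1,2}(\Omega)$ and $(u-v)/\delta\in L^2(\Omega)$. Cutting off with $\min\{1,(k\delta-1)_+\}$ shows that $u-v\in W_0^{1,2}(\Omega)$. Functions in $C_c^\infty(\Omega)$ are $\rho$-Lipschitz, so it suffices to approximate $v$.

Let $X=(\hO,\rho)$, with Lebesgue measure on $\Omega$. For $\xi\in\partial\hO$ define $v(\xi)$ as the upper limit of $v(y)$ as $y\to\xi$ within $\{y\in\Omega:\rho(y,\xi)<2\delta(y)/\eps\}$, or as $0$ if this upper limit is infinite. By Lemma~\ref{L:carrot} this set accumulates at $\xi$. The upper limit is a decreasing limit of lower semicontinuous functions of $\xi$, so $v$ is Borel on $X$.

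\emph{Step 2: good curves.} Decompose $\Omega$ into closed Whitney cubes $Q$, so that $\diam Q\le\delta\le5\diam Q$ on $Q$. The Lipschitz constant $L_Q$ of $v$ on $Q$ is at most $C\inf_QM|\nabla u|$. Put $a=5\eps^{-2}$ and
\[
Q^*=\{x\in\R^n:\dist(x,Q)\le(5a+1)\diam Q\},\qquad G=\sum_QL_Q\one_{Q^*}.
\]
Then $G\in L^2(\R^n)$, by Bojarski's duality argument \cite{Bo}: for $\phi\ge0$,
\[
\int G\phi\le C\sum_QL_Q|Q|\inf_QM\phi\le C\int M|\nabla u|\,M\phi\le C\|\nabla u\|_{L^2}\|\phi\|_{L^2}.
\]
Call a nonconstant curve $\sigma:[0,L]\to X$, parametrized by arclength, \emph{good} if $\int_0^LG(\pi\sigma(t))\,dt<\infty$. Fix a good curve and set
\begin{gather*}
K=\pi\sigma([0,L]),\qquad Z=\sigma^{-1}(\partial\hO),\\
W_r=\{y\in\Omega:\ \delta(y)\le r,\ \dist(y,K)\le a\delta(y)\}.
\end{gather*}
A cube $Q$ meeting $W_r$ has $\diam Q\le r$ and $\dist(Q,K)\le5a\diam Q$. If $r\le L$, the $1$-Lipschitz curve $\pi\sigma$ therefore spends time at least $\diam Q$ in $Q^*$. Consequently the outer measure of the set $v(W_r)\subset\R$ satisfies
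\begin{equation}\label{E:tail}
|v(W_r)|\le\sum_{Q\cap W_r\ne\emptyset}L_Q\diam Q\le\int_0^L\sum_{\diam Q\le r}L_Q\one_{Q^*}(\pi\sigma(t))\,dt=:e(r).
\end{equation}
By dominated convergence, $e(r)\to0$ as $r\to0$.

\emph{Step 3: $v\circ\sigma$ is continuous.} Let $E=\{y\in\Omega:\dist(y,K)\le2\delta(y)/\eps\}$ and $\xi\in\sigma(Z)$. Take $x,y\in E$ within $\rho$-distance $s$ of $\xi$, and join them by an $\eps$-cigar of length at most $\varphi(2s)$. Let $z$ be a point of the cigar at arclength $t$ from the nearer tip, say $x$. Then $t\le\delta(z)/\eps$ and
\[
\dist(z,K)\le t+\tfrac2\eps\delta(x)\le t+\tfrac2\eps(\delta(z)+t)\le a\delta(z).
\]
So the cigar lies in $W_{s+\varphi(2s)}$. The intermediate value theorem and \eqref{E:tail} give $|v(x)-v(y)|\le e(s+\varphi(2s))$ for small $s$. By \eqref{L} this tends to $0$. Since $E$ contains the approach region used in Step 1, we obtain
\begin{equation}\label{E:limit}
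v(y)\to v(\xi)\quad\text{as }y\to\xi,\ y\in E.
\end{equation}
The set $E$ contains $\sigma([0,L]\setminus Z)$, and each value of $v$ on $\sigma(Z)$ is a limit of values on $E$. Hence $v\circ\sigma$ is continuous.

\emph{Step 4: $|v(\sigma(Z))|=0$.} For small $r$ take the curves of Lemma~\ref{L:carrot} and put
\[
F_r=\bigcup_{\xi\in\sigma(Z)}\Big(\gamma_\xi((0,r])\cup B(\gamma_\xi(r),\eps r/2)\Big)\subset W_{2r}.
\]
Each component of $F_r$ contains a ball of radius $\eps r/2$, so there are finitely many components. Thus $v(F_r)$ is a finite union of intervals, and its closure has measure at most $e(2r)$. As $\gamma_\xi((0,r])\subset E$, this closure contains $v(\sigma(Z))$ by \eqref{E:limit}. Let $r\to0$.

\emph{Step 5: conclusion.} Let $\Lambda$ be the pointwise Lipschitz constant of $v$ in $\Omega$, and $\Lambda=0$ on $\partial\hO$. Then $\Lambda=|\nabla v|$ almost everywhere. Outside the closed set $Z$ the function $v\circ\sigma$ is locally Lipschitz, with derivative bounded by $\Lambda\circ\sigma$. Steps 3 and 4 give
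\[
|v(\sigma(L))-v(\sigma(0))|\le|v(\sigma([0,L]))|=|v(\sigma([0,L]\setminus Z))|\le\int_\sigma\Lambda\,ds .
\]
Apply density in energy with $G\circ\pi$. Since $\rho$ is locally Euclidean in $\Omega$, we obtain $\rho$-Lipschitz functions $v_j\to v$ in $L^2(\Omega)$ with $\limsup\|\nabla v_j\|_{L^2}\le\|\nabla v\|_{L^2}$. They converge weakly in $W^{1,2}(\Omega)$, and the bound on the norms makes the convergence strong.
\end{proof}

\subsection{Traces}

Put $I_rF(x)=\int_{B(x,2r)}F(y)|x-y|^{1-n}\,dy$. We need a local form of the classical potential estimate on John domains. Let $r\le r_0$, let $x\in\Omega$ be a Lebesgue point of $u$ with $\delta(x)<\eps r$, and let $z=\gamma_x(r)\in\Omega^{\eps r}$. Then
\begin{equation}\label{E:point}
|u(x)-Tu(z)|\le C\,I_r|\nabla u|(x),\qquad C=C(n,\eps).
\end{equation}
Indeed, if $y\in B(\gamma_x(t),\delta(\gamma_x(t))/2)$, then $\delta(y)$ is comparable to $\delta(\gamma_x(t))$, and
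\[
t\le2\delta(y)/\eps,\qquad |x-y|\le\min\{2r,3\delta(y)/\eps\}.
\]
By Fubini's theorem $\int_0^rT|\nabla u|(\gamma_x(t))\,dt\le CI_r|\nabla u|(x)$. This bounds $|Tu(x)-Tu(z)|$, and we add \eqref{E:ball}. For $u\in\Lip(\hO)$ and $\xi\in\partial\hO$ we have $Tu(\gamma_\xi(t))\to u(\xi)$ as $t\to0$. So the same argument bounds $|u(\xi)-Tu(\gamma_\xi(r))|$ by $CI_r|\nabla u|(\pi\xi)$.

\begin{proposition}\label{P:trace}
Assume \eqref{L} and \eqref{D}, and let $(\Omega,\mu)\in U(\eps,\varphi,\psi)$. Restriction to $\partial\hO$ extends uniquely from $\Lip(\hO)$ to a bounded operator $\Tr:W^{1,2}(\Omega)\to L^2(\mu)$. For $0<r\le r_0$,
\begin{equation}\label{E:trace}
\|u\|_{L^2(\Omega)}+\|\Tr u\|_{L^2(\mu)}\le\kappa(r)\|\nabla u\|_{L^2(\Omega)}+C_r\|u\|_{L^2(\Omega^{\eps r/2})},
\end{equation}
where $\kappa(r)$ and $C_r$ do not depend on $(\Omega,\mu)$, and $\kappa(r)\to0$ as $r\to0$. The trace and the embedding $W^{1,2}(\Omega)\subset L^2(\Omega)$ are compact.
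\end{proposition}

\begin{proof}
In \eqref{E:point} we have $|Tu(z)|\le C_r\|u\|_{L^2(\Omega^{\eps r/2})}$. The norm of $I_r$ on $L^2(\R^n)$ is at most $Cr$. Now view $I_r$ as an operator from $L^2(\R^n)$ to $L^2(\pi_*\mu)$. The kernel of $I_rI_r^*$ is
\[
\int_{B(x,2r)\cap B(x',2r)}\frac{dy}{|x-y|^{n-1}|x'-y|^{n-1}}\le C\int_0^{8r}\one_{\{|x-x'|<t\}}\,t^{1-n}\,dt .
\]
Schur's test and \eqref{E:frost} give $\|I_r\|^2\le C\int_0^{8r}\psi(t)t^{1-n}\,dt$. This proves \eqref{E:trace} on $\Lip(\hO)$, and Theorem~\ref{T:dense} extends it to $W^{1,2}(\Omega)$. Compactness follows from \eqref{E:trace} and Rellich's theorem in the interior.
\end{proof}

We omit $\Tr$ in integrals. By approximation, $\Tr(wu)=w\Tr u$ for $w\in\Lip(\hO)$. Truncating the approximants shows that $\|\Tr u\|_{L^\infty(\mu)}\le\|u\|_{L^\infty(\Omega)}$. On uniform domains our trace is that of \cite{HRT}, since both are continuous and they agree on Lipschitz functions.

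\section{Mosco convergence}\label{S:mosco}

In this section and the next we assume \eqref{L} and \eqref{D}. For $u_m\in W^{1,2}(\Omega_m)$ and $u\in W^{1,2}(\Omega)$ we say that $u_m\to u$ \emph{strongly}, or \emph{weakly}, if $(u_m,\nabla u_m)\to(u,\nabla u)$ in the corresponding sense in $L^2(D)$.

\begin{theorem}\label{T:mosco}
Let $(\Omega_m,\mu_m)\to(\Omega,\mu)$ in $U(\eps,\varphi,\psi)$.
\begin{enumerate}
\item[(i)] Every $v\in W^{1,2}(\Omega)$ is the strong limit of a sequence $v_m\in W^{1,2}(\Omega_m)$.
\item[(ii)] Every sequence $u_m\in W^{1,2}(\Omega_m)$ with bounded norms has a weakly convergent subsequence.
\item[(iii)] If $u_m\to u$ and $v_m\to v$ weakly, then $u_m\to u$ in the norm of $L^2(D)$, and for every $\alpha\in C(\overline D)$,
\[
\int(\alpha\circ\pi_m)\,u_m\bar v_m\,d\mu_m\to\int(\alpha\circ\pi)\,u\bar v\,d\mu .
\]
\end{enumerate}
In particular, the energies $\|u\|_{W^{1,2}(\Omega_m)}^2+\|u\|_{L^2(\mu_m)}^2$ converge in the sense of Mosco.
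\end{theorem}

\begin{proof}
Assertion (i) says that certain distances in $L^2(D)$ tend to zero. Thus it suffices to prove each assertion along a further subsequence of any given subsequence, and we may assume $d_m\to\rho$. Then (i) follows from Lemma~\ref{L:test}(ii) and Theorem~\ref{T:dense}, applied with this $\rho$.

In (ii), a weak limit of $(u_m,\nabla u_m)$ vanishes outside $\Omega$ because $|\Omega_m\setminus\Omega|\to0$. Testing with $C_c^\infty(\Omega)$ shows that it has the form $(u,\nabla u)$.

For (iii), take a $\rho$-Lipschitz $w$ with $\|u-w\|_{W^{1,2}(\Omega)}\le1$, and $w_m$ as in Lemma~\ref{L:test}(ii). We have $u_m\to u$ in $L^2_{\rm loc}(\Omega)$, and $\Omega_m^{\eps r/2}\subset\Omega^{\eps r/4}$ for large $m$. So \eqref{E:trace} gives
\[
\limsup_m\big(\|u_m-w_m\|_{L^2(\Omega_m)}+\|u_m-w_m\|_{L^2(\mu_m)}\big)\le C\kappa(r)+C_r\|u-w\|_{L^2(\Omega)},
\]
with $C$ independent of $r$ and $w$. Choosing first $r$ and then $w$, we make the right side and $\|u-w\|_{W^{1,2}(\Omega)}$ as small as we please. This proves convergence in $L^2(D)$ and reduces the last claim to test sequences. By uniform approximation we may take $\alpha$ Lipschitz. Products of test sequences are test sequences, so Definition~\ref{D:conv} applies.
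\end{proof}

\section{Shape optimization for the Helmholtz problem}\label{S:opt}

Fix a compact set $\Gamma_{\rm Dir}\subset\partial D_0\cap\partial D$ disjoint from $\overline{D\setminus D_0}$. Let $V(\Omega)$ consist of those $v\in W^{1,2}(\Omega)$ for which the classical trace of $v|_{D_0}$ vanishes $\mathcal H^{n-1}$-a.e.\ on $\Gamma_{\rm Dir}$. The data are $\omega>0$, a complex function $\alpha\in C(\overline D)$, $f\in L^2(D)$ and $g,h\in W^{1,2}(D)$. We write $\alpha$ for $\alpha\circ\pi$. A \emph{weak solution} on $(\Omega,\mu)$ is a function $u\in g+V(\Omega)$ such that
\begin{equation}\label{E:helm}
\int_\Omega(\nabla u\cdot\nabla\bar v-\omega^2u\bar v+f\bar v)\,dx+\int(\alpha u-h)\bar v\,d\mu=0,\qquad v\in V(\Omega).
\end{equation}
This is the problem of \cite[Section 7]{HRT}, with $\mu$ the measure on the absorbing wall. Parts of the boundary that carry no mass reflect. For $A_0,A_1,A_2\ge0$ let
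\[
J(\Omega,\mu,u)=A_0\int_\Omega|u|^2\,dx+A_1\int_\Omega|\nabla u|^2\,dx+A_2\int|u|^2\,d\mu .
\]

Without a lower bound on $\mu$ there can be resonances. A condition on the support alone rules them out.

\begin{proposition}\label{P:well}
Let $\operatorname{Im}\alpha<0$. Let $O$ be a connected open set that is disjoint from $\Gamma_{\rm Dir}$ and meets both $D_0$ and $\R^n\setminus\overline D$. If $(\Omega,\mu)\in U(\eps,\varphi,\psi)$ and $\partial\hO\cap\pi^{-1}(O)\subset\supp\mu$, then \eqref{E:helm} has exactly one weak solution.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:trace} the Fredholm alternative applies, so let $u$ solve the homogeneous problem. Testing with $u$ and taking imaginary parts gives $\Tr u=0$. Hence $\int\nabla u\cdot\nabla\bar v=\omega^2\int u\bar v$ for $v\in V(\Omega)$. We may take $u$ real; it is analytic in $\Omega$.

We use the proof of Theorem~\ref{T:dense} with $\rho=d_\Omega$. Suppose that $\xi\in\partial\hO\cap\pi^{-1}(O)$ lies on a good curve and that
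\begin{equation}\label{E:density}
r^{2-n}\int_{B(\pi\xi,r)}|\nabla u|^2\to0\qquad(r\to0).
\end{equation}
We claim that $u(x)\to0$ as $x\to\xi$. Let $c$ be the limit of $Tu$ in \eqref{E:limit}, and let $B_r=\{x\in\Omega:d_\Omega(x,\xi)<r\}$. For $x\in B_{\eps r}$ the point $z$ in \eqref{E:point} lies in $E\cap B_{2r}$. Therefore
\[
\|u-c\|_{L^2(B_{\eps r})}\le Cr\|\nabla u\|_{L^2(B(\pi\xi,3r))}+o(r^{n/2})=o(r^{n/2}).
\]
If $w\in W^{1,2}(\Omega)$ vanishes outside $B_{\eps r/2}$, then $Tw(z)=0$ in \eqref{E:point}. Young's inequality gives the scale invariant Sobolev inequality
\[
\|w\|_{L^{2n/(n-1)}}\le Cr^{1/2}\|\nabla w\|_{L^2}.
\]
Moser's iteration, as in the proof of \cite[Theorem 8.17]{GT} and with cutoffs depending on $d_\Omega(\cdot,\xi)$, needs only this inequality and $|B_r|\le Cr^n$. It yields
\[
\sup_{B_{r/2}}|u-c|\le Cr^{-n/2}\|u-c\|_{L^2(B_r)}+Cr^2|c|\to0 .
\]
By the properties of the trace noted after Proposition~\ref{P:trace}, $|\Tr u-c|$ is arbitrarily small $\mu$-a.e.\ near $\xi$. As $\xi\in\supp\mu$, we get $c=0$, which proves the claim.

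Condition \eqref{E:density} fails only on an $\mathcal H^{n-2}$-null subset of $\R^n$ \cite[Section 2.4.3]{EG}. Almost every line parallel to an axis avoids that set, and $G$ and $|\nabla u|$ are integrable on it. Each component of the intersection of such a line with $\Omega$ extends to a good curve, so $u$ tends to $0$ at those of its ends that lie in $O$. Thus the continuation of $u$ by zero is locally absolutely continuous on almost all these lines in $O$. It belongs to $W^{1,2}(O)$, with gradient $\one_\Omega\nabla u$.

Testing with $C_c^\infty(O)$ shows that this continuation solves the Helmholtz equation in $O$. It vanishes outside $\overline D$. By analyticity it vanishes in $O$, and then in $\Omega$.
\end{proof}

\begin{lemma}\label{L:stable}
Let $(\Omega_m,\mu_m)\to(\Omega,\mu)$ in $U(\eps,\varphi,\psi)$ and $t_m\to t$ in $\R$. Let $u_m$ be weak solutions on $(\Omega_m,\mu_m)$ with data $t_m(f,g,h)$, bounded in $L^2(D)$. Then a subsequence converges strongly to a weak solution $u$ on $(\Omega,\mu)$ with data $t(f,g,h)$. Along it $J(\Omega_m,\mu_m,u_m)\to J(\Omega,\mu,u)$.
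\end{lemma}

\begin{proof}
Testing with $u_m-t_mg$ gives $\|\nabla u_m\|_{L^2}^2\le C(1+\|u_m\|_{L^2(\mu_m)}^2)$. By \eqref{E:trace} with small $r$, the gradients are bounded. A subsequence converges weakly to some $u$, and restriction to $D_0$ shows that $u-tg\in V(\Omega)$.

Given $v\in V(\Omega)$, take $v_m\to v$ as in Theorem~\ref{T:mosco}(i). Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $\Gamma_{\rm Dir}$ and $0$ near $\overline{D\setminus D_0}$. The functions $\chi v+(1-\chi)v_m$ belong to $V(\Omega_m)$ and converge strongly to $v$. Theorem~\ref{T:mosco}(iii) lets us pass to the limit in \eqref{E:helm}.

Finally, compare the equations tested with $u_m-t_mg$ and with $u-tg$. All terms other than $\|\nabla u_m\|_{L^2}^2$ converge to their counterparts, so this one does too. Strong convergence and the convergence of $J$ follow.
\end{proof}

\begin{theorem}\label{T:exist}
Assume \eqref{L} and \eqref{D}, and let $\mathcal U$ be $U(\eps,\varphi,\psi)$ or any sequentially closed subclass of it. Suppose that a weak solution exists on at least one member of $\mathcal U$, and that one of the following holds:
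\begin{enumerate}
\item[(a)] $A_0>0$;
\item[(b)] problem \eqref{E:helm} is uniquely solvable on every member of $\mathcal U$.
\end{enumerate}
Then $J$ attains its minimum over all triples $(\Omega,\mu,u)$ with $(\Omega,\mu)\in\mathcal U$ and $u$ a weak solution on $(\Omega,\mu)$. Every minimizing sequence has a subsequence whose shapes converge to an optimal shape and whose solutions converge strongly. In case (b), $J$ is a continuous function of the shape.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:compact} and Lemma~\ref{L:stable}, it suffices to bound the solutions $u_m$ of a minimizing sequence in $L^2(D)$. In case (a) this is immediate.

In case (b) the solutions are bounded on all of $\mathcal U$. Otherwise, apply Lemma~\ref{L:stable} to $t_mu_m$ with $t_m=\|u_m\|_{L^2}^{-1}\to0$, along a convergent sequence of shapes. This produces a solution of the homogeneous problem with norm $1$ on a member of $\mathcal U$, contrary to (b). Continuity follows from Lemma~\ref{L:stable} and uniqueness.
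\end{proof}

\begin{remark}\label{R:closed}
Closed subclasses are obtained by prescribing $|\Omega|$, the total mass of $\mu$, or a closed set containing $\supp\pi_*\mu$. The following two constraints are closed as well:
\begin{enumerate}
\item[(i)] the cigars can be chosen with length at most $\varphi(|x-y|)$, so that $\hO=\overline\Omega$;
\item[(ii)] $\pi_*\mu(\overline{B(x,r)})\ge\psi_0(r)$ for $x\in\partial\Omega\cap O$ and $0<r\le1$, where $\psi_0$ is any fixed positive continuous function.
\end{enumerate}
For (i) this follows from the proof of Proposition~\ref{P:haus}. For (ii), each point of $\partial\Omega$ is a limit of points of $\partial\Omega_m$, and the Portmanteau theorem applies. With $\alpha$ and $O$ as in Proposition~\ref{P:well}, constraints (i) and (ii) together imply (b) at every frequency.
\end{remark}

\begin{remark}
Identify each member of the class $\hat U_{ad}$ of \cite[Section 7]{HRT} with the pair formed by its domain and its absorbing measure. By Remark~\ref{R:examples}, this class lies in $U(\eps',t/\eps',cr^d)$ for suitable $\eps'$ and $c$. It is closed by \cite[Theorem 3]{HRT} and satisfies (b) by \cite[Theorem 9]{HRT}. So Theorem~\ref{T:exist} contains \cite[Theorem 10]{HRT}.
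\end{remark}

\section{Optimality of the hypotheses}\label{S:sharp}

In this section $\alpha$ is any constant with $\operatorname{Re}\alpha>0>\operatorname{Im}\alpha$, and
\begin{gather*}
D=(-1,1)^n,\qquad D_0=D\cap\{x_n<0\},\qquad \Gamma_{\rm Dir}=\overline D\cap\{x_n=-1\},\\
g=0,\qquad J=\int_\Omega|u|^2\,dx .
\end{gather*}
We write $D_1=D\cap\{x_n>0\}$ and $\Sigma=D\cap\{x_n=0\}$. With a sufficiently small $\eps_n>0$, depending only on $n$, we impose the normalization
\begin{equation}\label{E:norm}
\eps\le\eps_n,\qquad\varphi(t)\ge t/\eps_n,\qquad\psi(r)/r^{n-1}\text{ is nonincreasing}.
\end{equation}
It ensures that the flat wall, with a small multiple of its surface measure, is admissible.

Without \eqref{L} and \eqref{D} there may be no trace operator, so we interpret \eqref{E:helm} by completion, as in \cite{Da}. Take the closure of $\{(v,v|_{\partial\hO}):v\in\Lip(\hO)\}$ in $W^{1,2}(\Omega)\times L^2(\mu)$. Let $\mathcal V$ consist of its elements with first component in $V(\Omega)$. For smooth $h$, solutions and test functions are taken in $\mathcal V$, and second components are used in the $\mu$-integral. This agrees with Section~\ref{S:opt} whenever Proposition~\ref{P:trace} applies. Beyond that, we use only that $\mathcal V$ is a closed subspace invariant under complex conjugation.

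\begin{theorem}\label{T:sharp}
In each of the following cases, for every sufficiently small $\omega>0$ there are $f\in L^\infty(D)$ and $h\in C_c^\infty(D)$ for which the infimum of $J$ over all shapes in the class and their weak solutions is finite and not attained.
\begin{enumerate}
\item[(i)] The class is $U(\eps,\varphi,\psi)$, where \eqref{E:norm} holds and \eqref{L} fails.
\item[(ii)] The class is $U(\eps,\varphi,\psi)$, where \eqref{E:norm} holds and \eqref{D} fails. Here one can take $h=0$.
\item[(iii)] The right side of \eqref{E:cigar} is replaced by $\vartheta(\min\{t,\ell-t\})$, where $\vartheta$ is any function with $0<\vartheta(t)\le\eps_nt$ and $\vartheta(t)=o(t)$ as $t\to0$. Here $\varphi(t)=(t+\sqrt t)/\eps_n$, and $\psi$ is a suitable function satisfying \eqref{D} and \eqref{E:norm}.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under \eqref{E:norm}, the class $U(\eps,\varphi,\psi)$ contains a shape of least acoustic energy for all data if and only if \eqref{L} and \eqref{D} hold.
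\end{corollary}

For the corollary, note that the flat wall carries a weak solution by Proposition~\ref{P:well}, so Theorem~\ref{T:exist}(a) applies. To prove Theorem~\ref{T:sharp} we choose data with an explicit lower bound for $J$ that no shape attains, and then approach that bound.

\subsection{An unattainable state}

Let $s>0$ be small, $S=[-s,s]^{n-1}\times\{0\}$, and let $\zeta\in C_c^\infty((-s,s)^{n-1})$ be real and nonzero. Given $\beta\in\mathbb C$, take $q\in C_c^\infty(-1,1)$ with $q(t)=t^2/2-\beta t^3/6$ near $0$, real if $\beta$ is real. Put
\[
\Phi=\zeta(x')q(x_n),\qquad u_*=(\Delta+\omega^2)\Phi,\qquad f=\one_{D_0}(\Delta+\omega^2)u_* .
\]
On $\Sigma$ we have $u_*=\zeta$ and $\partial_{x_n}u_*=-\beta\zeta$. Hence
\begin{equation}\label{E:green}
\int_{D_0}(\nabla u_*\cdot\nabla\bar v-\omega^2u_*\bar v+f\bar v)\,dx=-\beta\int_\Sigma\zeta\bar v,\qquad v\in W^{1,2}(D_0).
\end{equation}

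\begin{lemma}\label{L:target}
Suppose that $\beta=1$ and $h$ is real, or that $\beta/\alpha\notin\R$ and $h=0$. Then every weak solution $u$ on any of the shapes in Theorem~\ref{T:sharp} satisfies $\int_\Omega|u|^2>\int_{D_0}|u_*|^2$.
\end{lemma}

\begin{proof}
In $D_0$ we have $(\Delta+\omega^2)(u-u_*)=0$, and $\Phi|_{D_0}\in W_0^{2,2}(D_0)$. Thus $u-u_*$ is orthogonal to $u_*$ in $L^2(D_0)$, and
\[
\int_\Omega|u|^2=\int_{D_0}|u_*|^2+\int_\Omega|u-\one_{D_0}u_*|^2 .
\]
Suppose that $u=\one_{D_0}u_*$, and let $u^\partial$ be the second component of the solution. Let $a$ be the element of least $L^2(\mu)$-norm with $(u,a)\in\mathcal V$. Then $u^\partial-a\perp a$. Testing with $(u,a)$ and using \eqref{E:green} gives
\[
\alpha\int|a|^2\,d\mu=\beta\int_\Sigma\zeta^2+\int h\bar a\,d\mu .
\]
This is impossible if $h=0$ and $\beta/\alpha\notin\R$. In the other case $u$ is real, hence so is $a$. The imaginary part gives $a=0$, and then $\zeta=0$, a contradiction.
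\end{proof}

It remains to construct admissible shapes $(\Omega_m,\mu_m)$ and functions $\tilde u_m\in V(\Omega_m)$ such that
\begin{equation}\label{E:quasi}
\tilde u_m\to\one_{D_0}u_*\text{ in }L^2(D),\qquad |\mathcal R_m(v)|\le o(1)\|v\|_{W^{1,2}(\Omega_m)}\quad\text{for }v\in V(\Omega_m).
\end{equation}
Here $\mathcal R_m(v)$ is the left side of \eqref{E:helm} with $\tilde u_m$ in place of $u$. Each of our $\Omega_m$ will be inner uniform, and each $\mu_m$ will have bounded surface density, with constants depending on $m$. So Proposition~\ref{P:trace} applies to each shape separately. The spaces $V(\Omega_m)$ will satisfy a Poincar\'e inequality with a common constant. For small $\omega$ the problems are then uniformly coercive, and by \eqref{E:quasi} their solutions converge to $\one_{D_0}u_*$ in $L^2(D)$. Together with Lemma~\ref{L:target}, this proves the theorem.

\subsection{Correctors and cigars}

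We use correctors of the type introduced by Cioranescu and Murat \cite{CM}. Divide $S$ into cubes of side $2R$, where $R=s/m$, and let $B=B(0,R)$. Suppose that $w\in W_0^{1,2}(B)$ is even in $x_n$ and $-\Delta w=2\nu$. Here $\nu$ is a complex measure on $\Sigma\cap\overline{B(0,R/4)}$ such that
\begin{equation}\label{E:cell}
|\nu|(B)+\|\nabla w\|_{L^2}^2\le CR^{n-1},\qquad (2R)^{1-n}\nu(B)\to b .
\end{equation}
Let $w_m$ and $\nu_m$ be the sums of the translates of $w$ and $\nu$ to the centres of the cubes. Then $\nabla w_m$ is bounded in $L^2(D)$, and $w_m\to0$ in $L^2(D)$ and in $L^2(\Sigma)$. We claim that, for $i=0,1$ and uniformly in $v$,
\begin{equation}\label{E:corr}
\int_{D_i}\nabla(u_*w_m)\cdot\nabla\bar v=\int\zeta\bar v\,d\nu_m-b\int_\Sigma\zeta\bar v+o(1)\|v\|_{W^{1,2}(D_i)}.
\end{equation}

The $L^2$-norm of $v$ on $\{|x_n|<R\}$ is at most $CR^{1/2}\|v\|_{W^{1,2}}$. So, up to the stated error, the left side is $\int_{D_i}\nabla w_m\cdot\nabla\phi$ with $\phi=u_*\bar v$. On one half ball this integral equals $\int\phi\,d\nu-\int\phi\,d\tau$, where $\tau=-\partial_rw\,\mathcal H^{n-1}$ on the hemisphere. The measure $\tau$ has total mass $\nu(B)$, and by Poisson's formula its density is at most $CR^{1-n}|\nu|(B)\le C$. Let $P\subset D_i$ be the box of height $R$ over the cube $Q\subset S$. The trace and Poincar\'e inequalities in $W^{1,1}(P)$ give
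\[
\Big|\int\phi\,d\tau-\frac{\nu(B)}{(2R)^{n-1}}\int_Q\phi\Big|\le C\int_P|\nabla\phi| .
\]
These errors sum to at most $CR^{1/2}\|\nabla\phi\|_{L^2}$, which proves \eqref{E:corr}.

We also need a remark on cigars. Attach paths of length at most $C\lambda$ to one or both tips of an $\eps'$-cigar, and suppose $\delta\ge\lambda$ at each junction. Then the whole curve satisfies \eqref{E:cigar} along its middle part, with a constant depending only on $\eps'$ and $C$. Indeed, if the nearer tip of the original cigar is a junction at arclength $t$, then $\delta\ge\max\{\eps't,\lambda-t\}\ge c(t+C\lambda)$.

\subsection{Proof of Theorem \ref{T:sharp}(i)}

We use a Neumann sieve; compare \cite{Dam}. Let $w$ minimize the Dirichlet integral in $W_0^{1,2}(B)$ subject to $w=1/2$ on the flat disc $\Sigma\cap B(0,a)$, where $a\le R/4$. Then $\nu\ge0$, and $\nu$ annihilates Sobolev functions with zero trace on the disc. In particular $\|\nabla w\|_{L^2}^2=\nu(B)$. This quantity is continuous in $a$, tends to $0$ with $a$, and equals $c_nR^{n-2}$ at $a=R/4$. For large $m$ we can therefore choose $a$ with $\nu(B)=(2R)^{n-1}$. Then \eqref{E:cell} holds with $b=1$.

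Let $H_m$ be the union of the translated discs. We have $\mathcal H^{n-1}(H_m)\le4\|w_m\|^2_{L^2(\Sigma)}\to0$. Put $\Omega_m=D\setminus(S\setminus H_m)$, and let $\mu_m$ be $\theta\mathcal H^{n-1}$ on the upper face of $S\setminus H_m$. Since $\psi(r)\ge\psi(1)r^{n-1}$, condition \eqref{E:frost} holds for a small fixed $\theta>0$. The Poincar\'e inequality on $V(D\setminus S)$ serves for all $m$.

To check the cigar condition, let $\lambda=2\sqrt n\,s\le1/8$. The domain $D\setminus\overline{B(0,\lambda)}$ is uniform, with a constant depending only on $n$. A point of $\Omega_m\cap\overline{B(0,\lambda)}$ can be moved vertically away from $\Sigma$ by $2\lambda$, with $\delta\ge t$ at arclength $t$. By the remark on cigars, any $x,y\in\Omega_m$ are joined by an $\eps_n$-cigar of length at most $\max\{|x-y|,s\}/\eps_n$. We choose $s\le\eps_n\varphi(0)$, which is possible because \eqref{L} fails. The length is then at most $\varphi(|x-y|)$, so $(\Omega_m,\mu_m)$ is admissible.

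Take $\beta=1$ and $h=-u_*/\theta$, and set
\[
\tilde u_m=u_*(1-w_m)\text{ in }D_0,\qquad\tilde u_m=u_*w_m\text{ in }D_1 .
\]
The two traces agree on $H_m$ and outside $S$, so $\tilde u_m\in V(\Omega_m)$. Write $v^\pm$ for the upper and lower traces of $v$. By \eqref{E:green} and \eqref{E:corr}, up to $o(1)\|v\|_{W^{1,2}}$,
\[
\mathcal R_m(v)=-\int_\Sigma\zeta\bar v^--\Big(\int\zeta\bar v^-d\nu_m-\int_\Sigma\zeta\bar v^-\Big)+\Big(\int\zeta\bar v^+d\nu_m-\int_\Sigma\zeta\bar v^+\Big)+\int_\Sigma\zeta\bar v^+ .
\]
The right side vanishes because $v^+=v^-$ on $H_m$. This proves \eqref{E:quasi}.\qed

\subsection{Proof of Theorem \ref{T:sharp}(ii)}

Here $\Omega_m=D_0$. We first build a measure $\sigma_0$ on the cube in $\Sigma$ with centre $0$ and side $l_0=R/(4n)$. Let $l_k=2^{-k}l_0$. Each retained dyadic subcube of side $l_k$ has mass $p_k$, starting with $p_0=\psi(1)l_0^{n-1}$. If $p_k\le\psi(l_{k+1})$, each retained cube passes its mass to a single child. Otherwise it divides its mass equally among all $2^{n-1}$ children. Since $\psi(r/2)\ge2^{1-n}\psi(r)$, induction gives
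\[
\min\{p_0,2^{1-n}\psi(l_k)\}\le p_k\le\psi(l_k).
\]
Put $a_k=p_kl_k^{2-n}$. As \eqref{D} fails, $\sum a_k=\infty$. Also $a_{k+1}\le2^{n-2}a_k$, and $a_0<1$ for large $m$. At the first $k$ with $a_0+\dots+a_k\ge1$ we change the rule, and from then on always divide equally. The bound $p_k\le\psi(l_k)$ persists, and now $1\le\sum a_k\le1+2^{n-1}$. The resulting measure $\sigma_0$ has bounded surface density.

Let $\sigma=c\sigma_0$, let $\sigma_m$ be the sum of its translates, and put $\mu_m=\sigma_m+\theta\mathcal H^{n-1}|_\Sigma$. A ball of radius $l_k$ has $\sigma_m$-mass at most $Ccp_k$. A ball of radius $r\ge l_0$ has $\sigma_m$-mass at most $Cc\psi(1)r^{n-1}$. So \eqref{E:frost} holds for small $c,\theta>0$ independent of $m$.

Let $N\in W_0^{1,2}(B)$ solve $-\Delta N=\sigma$. On $B(0,R/4)$ the Green function of $B$ is comparable to $\int_{|x-y|}^Rt^{1-n}\,dt$. Hence, with constants independent of $m$,
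\[
N(x)\asymp\int_0^R\sigma(B(x,t))\,t^{1-n}\,dt\asymp\sum_ka_k\asymp1,\qquad x\in\supp\sigma .
\]
By the Lax--Milgram lemma there is a unique $w\in W_0^{1,2}(B)$ with $-\Delta w=2\nu$, where $\nu=\alpha(1-w)\sigma$. It is even in $x_n$. Testing with $w$ gives
\begin{equation}\label{E:flux}
\nu(B)=\alpha\int|1-w|^2\,d\sigma+\tfrac12\|\nabla w\|_{L^2}^2 .
\end{equation}
Since $|\nu|(B)\le|\alpha|\sigma(B)^{1/2}\|1-w\|_{L^2(\sigma)}$, the real part of \eqref{E:flux} gives the bound in \eqref{E:cell}. Testing with $N$ gives $\int w\,d\sigma=2\alpha\int(1-w)N\,d\sigma$. Therefore
\[
\sigma(B)\le C\int|w|\,d\sigma=C\int\nabla N\cdot\nabla|w|\le C\sigma(B)^{1/2}\|\nabla w\|_{L^2},
\]
so $\|\nabla w\|^2_{L^2}\ge c'R^{n-1}$. By \eqref{E:flux}, along a subsequence \eqref{E:cell} holds with $b=\alpha b_1+b_2$, where $b_1\ge0$ and $b_2>0$.

Take $h=0$ and $\beta=b+\alpha\theta$; then $\beta/\alpha\notin\R$. Let $\tilde u_m=u_*(1-w_m)$. Up to $o(1)\|v\|_{W^{1,2}}$,
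\[
\mathcal R_m(v)=-\beta\int_\Sigma\zeta\bar v-\Big(\int\zeta\bar v\,d\nu_m-b\int_\Sigma\zeta\bar v\Big)+\int\zeta\bar v\,d\nu_m+\alpha\theta\int_\Sigma\zeta\bar v=0 .
\]
This proves \eqref{E:quasi}.\qed

\begin{remark}
After surface measure is added on the fixed walls, this minimizing sequence satisfies (H1), (H2) and (H4). So the restriction $d>n-2$ is sharp already within the classes of \cite{HRT}.
\end{remark}

\subsection{Proof of Theorem \ref{T:sharp}(iii)}

Let $\eta=2^{-m}$, and divide $S$ into cubes of side $2R$, where now $R\le\eta$ is chosen small in terms of $\eta$. Over each cube erect an open cone with half angle $\eta$, base in $\Sigma$, and apex $y$ at height $R$ above the centre. Its solid angle is $\Theta\asymp\eta^{n-1}$. Remove $\overline{B(y,r)}$ from the cone, where $r\in(0,R)$ is defined by
\[
(2R)^{n-1}\int_r^Rt^{1-n}\,dt=\Theta .
\]
Let $\Omega_m$ be the union of $D_0$, these truncated cones and their open bases. Let $\mu_m$ and $\tau_m$ spread the mass $(2R)^{n-1}$ uniformly over each of the caps $|x-y|=r$ and $|x-y|=R$, respectively.

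\emph{The cigars.} The domain $\Omega_m$ lies under a graph with Lipschitz constant $\cot\eta$. Hence any $x,x'\in\Omega_m$ are joined by a $c_\eta$-cigar of length at most $|x-x'|/c_\eta$, with $c_\eta\le1$ independent of $R$. We use this cigar if $|x-x'|\le R$. Otherwise we move those of the two points that lie outside $D_0$ vertically down to the level $x_n=-R$, and join the resulting points by a cigar in $D_0$. On the vertical parts $\delta\ge c_\eta t$, after decreasing $c_\eta$. On the middle part the remark on cigars gives the constant $\eps_n$. Choose $R\le c_\eta^2$ so small that $\vartheta(t)\le c_\eta t$ for $t\le2R/c_\eta$. Then in both cases the curve has the required thickness, and its length is at most $\varphi(|x-x'|)$.

\emph{The measures.} We have $\mu_m(B(x,t))\le C_n(t^{n-1}+\psi_m(t))$, where
\[
\psi_m(t)=R^{n-1}\min\{1,(t/(\eta r))^{n-1}\}.
\]
By the definition of $r$, for $R$ small enough,
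\[
\int_0^1\psi_m(t)t^{1-n}\,dt\le CR^{n-1}\int_{\eta r}^1t^{1-n}\,dt=CR^{n-1}\eta^{2-n}\int_r^{1/\eta}t^{1-n}\,dt\le C\eta .
\]
So $\psi(t)=C_n\big(t^{n-1}+\sum_m\psi_m(t)\big)$ satisfies \eqref{D} and \eqref{E:norm}, and all $\mu_m$ satisfy \eqref{E:frost}.

\emph{The approximate solutions.} In each cone put
\[
w_m(x)=\Theta^{-1}(2R)^{n-1}\int_{|x-y|}^Rt^{1-n}\,dt\qquad\text{for }r<|x-y|<R,
\]
and let $w_m=0$ elsewhere in $\Omega_m$. Then $0\le w_m\le1$, $w_m=1$ on $\supp\mu_m$, and
\[
\int_{\Omega_m}\nabla w_m\cdot\nabla\phi=\int\phi\,d\mu_m-\int\phi\,d\tau_m,\qquad\phi\in W^{1,2}(\Omega_m).
\]
In particular $\|\nabla w_m\|_{L^2}\le C$. Integration along vertical segments gives
\[
\|v\|_{L^2(\Omega_m\setminus D_0)}\le CR^{1/2}\|v\|_{W^{1,2}(\Omega_m)},
\]
which also yields the common Poincar\'e inequality. Together with the estimate on boxes used for \eqref{E:corr}, the same integration gives $|\int\phi\,d\tau_m-\int_S\phi|\le C_\eta R^{1/2}\|\nabla\phi\|_{L^2}$.

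Take $\beta=1$, $h=-u_*$ and $\tilde u_m=u_*(1-w_m)$. Up to an error of at most $C_\eta R^{1/2}\|v\|_{W^{1,2}}$,
\[
\mathcal R_m(v)=-\int_\Sigma\zeta\bar v-\Big(\int u_*\bar v\,d\mu_m-\int_\Sigma\zeta\bar v\Big)+\int u_*\bar v\,d\mu_m=0 .
\]
Choosing $R$ so small that also $C_\eta R^{1/2}\le\eta$, we obtain \eqref{E:quasi}.\qed

\begin{remark}
Parts (i) and (ii) decide the existence question for every pair $\varphi,\psi$ satisfying \eqref{E:norm}. Part (iii) shows only that Theorem~\ref{T:exist}, as stated, fails for each sublinear thickness. We do not determine which sublinear thicknesses can be allowed for one fixed pair $\varphi,\psi$.
\end{remark}

\end{document}
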